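\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\II}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[The maximal regularity of the Milnor algebra]
{The maximal regularity of the Milnor algebra of a reduced surface in $\PP^3$}
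\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J70, 13D02; Secondary 14F06, 32S25}
\keywords{Jacobian ideal, Milnor algebra, Castelnuovo-Mumford regularity, logarithmic derivation}

\begin{abstract}
Bus\'e, Dimca, Schenck and Sticlaru showed that the regularity of the Milnor algebra of a reduced hypersurface of degree $d$ can be quadratic in $d$, and asked for upper bounds. We prove that for surfaces in $\PP^3$ the largest possible regularity is $d^2-\Theta(d^{3/2})$. In higher dimension no quadratic bound holds: in $\PP^n$ the regularity can have order at least $d^{n-1}$, and its worst case is doubly exponential in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a reduced form of degree $d$ in $S=\C[x_0,\ldots,x_n]$. Its partial derivatives generate the Jacobian ideal $J_f$, which defines the singular subscheme $\Sigma$ of $V(f)\subset\PP^n$. The quotient $M(f)=S/J_f$ is the Milnor algebra. We ask how complicated its minimal free resolution can be.

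\begin{definition}
The Castelnuovo-Mumford regularity of a finitely generated graded $S$-module $M$ is
\[
\reg M=\max\{j-i\mid \Tor_i^S(M,\C)_j\ne0\}=\max\{j+i\mid H^i_\mm(M)_j\neq0\},
\]
where $\mm=(x_0,\ldots,x_n)$. We write $R_n(d)$ for the maximum of $\reg M(f)$ over all reduced $f\in S_d$.
\end{definition}

For hypersurfaces with isolated singularities, the regularity is at most the degree $(n+1)(d-2)$ of the Hessian. Bus\'e, Dimca, Schenck and Sticlaru \cite{BDSS} extended this bound to several classes with $\dim\Sigma>0$, and showed that it fails in general. By \cite[Theorem 4.1]{BDSS}, a general surface of bidegree $(k,d-k)$ with $d-k$ odd satisfies
\begin{equation}\label{eq:BDSS}
\reg M(f)\ge \frac{3k+1}{2}\,d-\frac{3k^2+5}{2}.
\end{equation}
They deduce the lower bound $(d^2+d-8)/3$, and pass to $\PP^n$ by taking cones. The best choice of $k$ in \eqref{eq:BDSS} gives $\frac38d^2+O(d)$. Further restrictions on the Betti numbers of $M(f)$ appear in recent work of Dimca and Sticlaru \cite{DS1,DS2}.

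In the other direction one has the bounds that hold for arbitrary ideals. These give $R_n(d)\le(2d)^{2^{n-1}}$, see \cite{CS}, and the bound of Chardin and Fall \cite{CF} in dimension two gives $R_3(d)=O(d^3)$. We study the following form of \cite[Question 1.3]{BDSS}.

\begin{question}
What is the asymptotic behavior of $R_n(d)$?
\end{question}

For surfaces we determine the leading term, and also the order of the second term.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0>0$ such that, for all sufficiently large $d$,
\[
d^2-\sqrt6\,d^{3/2}-O(d^{5/4})\ \le\ R_3(d)\ \le\ d^2-c_0\,d^{3/2}.
\]
The lower bound is achieved by irreducible surfaces whose singular locus is a line.
\end{thm}

The upper bound cannot follow from the degrees of the generators of $J_f$ alone. Indeed, Caviglia's ideal $(x^e,y^e,xz^{e-1}-yw^{e-1})$ has regularity $e^2-1$ \cite[Example 4.2.1]{Cav}, which is $d^2-2d$ for $e=d-1$.

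After some preliminary estimates in \S2, we prove the lower bound in \S3. The construction places an ideal similar to Caviglia's inside the Jacobian syzygies, and slices a bigraded map as in \cite{BDSS}. The upper bound is proved in \S4. In \S5 we show that in higher dimension cones over surfaces are far from extremal.

\begin{thm}\label{thm:higher}
\begin{enumerate}
\item If $n\ge3$, $\delta\geq2$ and $d=2(n-1)\delta+6$, then $R_n(d)\ge\delta^{n-1}$.
\item Let $I\subset S$ be a proper ideal generated by $r$ forms of degree at most $\delta$. For each $d\ge\delta+r$ there is an irreducible hypersurface $V(f)\subset\PP^{n+6}$ of degree $d$ with $\reg M(f)\ge\reg S/I$.
\end{enumerate}
\end{thm}

\section{Basic definitions and cohomological estimates}

In \S\S2--4 we take $S=\C[x,y,z,w]$ and put $e=d-1$. Let $D_0(f)$ be the module of derivations killing $f$, graded by the degree of their coefficients. This is the syzygy module of the partial derivatives. Its sheaf $F$ is reflexive of rank three and fits in an exact sequence
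\[
0\to F\to\OO^4\to\JJ(e)\to0,
\]
where $\JJ$ is the ideal sheaf of $\Sigma$. Away from $\Sigma$, the sheaf $F(e)$ is generated by the Koszul syzygies. We denote by $\sigma$ the degree of the one-dimensional part of $\Sigma$, and write $F_Y=F\otimes\OO_Y$ for a subscheme $Y$.

Since $f$ is reduced, two general linear combinations of its partials define a complete intersection curve $X\supset\Sigma$. Its dualizing sheaf is $\OO_X(2e-4)$.

\begin{lem}\label{lem:basic}
We have $H^1(F(t))=H^0_\mm(M(f))_{t+e}$, and this space is isomorphic to $H^1(F_X(t))$ by restriction when $t\ge4e$. If $\reg M(f)>3e+2$, then $H^1(F(t))\neq0$ for $t=\reg M(f)-e$.
\end{lem}

\begin{proof}
The first equality follows from the sequence defining $F$. The sheaf $\JJ/\II_X$ is a quotient of $\OO_X(-e)^4$, and $H^1(\OO_X(t))=0$ for $t\geq2e$. Hence for $i=1,2$ and $t\ge2e$,
\[
H^{i+1}(F(t))=H^i(\JJ(t+e))=H^i_\mm(M(f))_{t+e}=0 .
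\]
As $\dim M(f)\le2$, this proves the last claim.

Since $F$ is reflexive, the Koszul sequence $0\to F(-2e)\to F(-e)^2\to\II_XF\to0$ is exact. For $t\ge4e$ it shows that $H^2(\II_XF(t))=0$ and that $H^1(F(t-e))^2$ maps onto $H^1(\II_XF(t))$. The equations of $X$ annihilate $M(f)$, so $H^1(\II_XF(t))\to H^1(F(t))$ is zero. The isomorphism follows.
\end{proof}

Next we recall a classical estimate, compare \cite{EF}. Let $E$ be a torsion-free sheaf on $\PP^2$ whose restriction to a general line is $\bigoplus\OO(-a_j)$. Summing the restriction sequences over all twists gives
\begin{equation}\label{eq:h02}
h^i(E(t))\le\sum_jh^i(\OO_{\PP^2}(t-a_j))\qquad\text{for }i=0,2.
\end{equation}
By Riemann-Roch, for every $t$,
\begin{equation}\label{eq:h1}
h^1(E(t))\le\tfrac12\sum_j a_j^2-\ch_2(E).
\end{equation}

\begin{lem}\label{lem:surface}
\begin{enumerate}
\item Let $H$ be a plane, and let $\bigoplus_{i=1}^3\OO(-a_i)$ be the restriction of $F$ to a general line in $H$. Then $a_i\ge0$, $\sum a_i=e$, and for all $t$,
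\[
h^1(F_H(t))\le e^2-\sigma-(a_1a_2+a_1a_3+a_2a_3).
\]
\item If $Y$ is an integral surface of degree $j$, then $h^1(F_Y(t))\le j(e+j)^2$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\JJ$ is torsion-free, $F_Y\subset\OO_Y^4$ for every surface $Y$. We have
\begin{equation}\label{eq:chi}
\chi(F_H(t))=4\binom{t+2}2-\binom{t+e+2}2+\sigma .
\end{equation}
Thus $c_1(F_H)=-e$ and $\ch_2(F_H)=\sigma-e^2/2$, and (1) follows from \eqref{eq:h1}.

For (2), let $E$ be the direct image of $F_Y$ under a general projection $Y\to\PP^2$. The direct image of $\OO_Y$ is $\bigoplus_{0\le i<j}\OO(-i)$, and $E$ embeds in four copies of it. The Koszul syzygies show that $E(e+j-1)$ is generically generated by global sections. So the splitting type of $E$ satisfies $0\le a_i\le e+j$. The equality $\chi(E(t))=\sum_{0\le i<j}\chi(F_H(t-i))$ gives $\sum a_i=je+3\binom j2$ and $\ch_2(E)\ge-je^2/2$. Now \eqref{eq:h1} bounds $h^1(E(t))$ by
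\[
\tfrac12(e+j)\bigl(je+\tfrac32j^2\bigr)+\tfrac12je^2\le j(e+j)^2.\qedhere
\]
\end{proof}

\section{Surfaces in $\PP^3$ singular along a line, with large regularity}

In this section we prove the lower bound in Theorem \ref{thm:main}.

\begin{thm}\label{thm:lower}
Let $a=2b\ge4$, $k\ge1$, $r\ge0$ and $d=a(k+1)+r$. Let $h\in\C[x,y]$ be a general form of degree $d$, and set
\[
g=xz^k+yw^k,\qquad f=z^rg^a+h.
\]
Then $f$ is irreducible, the singular locus of $V(f)$ is the line $x=y=0$, and
\[
\reg M(f)\ge k(a-1)(d-1-b).
\]
\end{thm}

Put $B=\C[x,y]/(h_x,h_y)$ and $\mu=d-1-b$. We need a Lefschetz property that holds for \emph{every} linear form.

\begin{lem}\label{lem:lef}
For general $h$ and every nonzero linear form $\ell$, the map $\ell^{a-1}:B_i\to B_{i+a-1}$ is injective for $i<\mu$. For $i=\mu$ it is surjective with one-dimensional kernel.
\end{lem}

\begin{proof}
The algebra $B$ is Gorenstein with socle degree $2d-4$. So the maps for $i=\mu-1$ and $i=\mu$ are dual, and $\dim B_{\mu+a-1}=\dim B_{\mu-1}=\mu$, while $\dim B_\mu=\mu+1$. It therefore suffices to prove injectivity for $i=\mu-1$. If this fails, then $\ell^{2b-1}$ divides $Ph_x+Qh_y$ for some nonzero pair $(P,Q)$ of forms of degree $b-2$. As $\ell$ varies in a single $\mathrm{GL}_2$-orbit $\PP^1$, it is enough to show that for $\ell=y$ this happens only in codimension at least two in the space of forms $h$.

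Remove from $P$ and $Q$ their largest common power $y^j$, and let $\nu=2b-1-j$. The new pair varies in a projective space of dimension $2b-3-2j\le\nu-2$. Setting $x=1$ and $H(y)=h(1,y)$, the condition becomes
\[
d\cdot PH+(Q-yP)H'\equiv0\pmod{y^\nu}.
\]
If $Q(0)\ne0$, these are $\nu$ independent linear conditions on $H$. If $Q(0)=0$, the pair depends on at most $\nu-3$ parameters, and $P(0)\ne0$. The system is then triangular, with diagonal entries $dP(0)+i(Q'(0)-P(0))$ for $0\le i<\nu$. At most one of these vanishes, so the rank is at least $\nu-1$. In both cases the codimension is at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The restriction $x^az^{r+ak}+h$ of $f$ to $w=0$ is irreducible by Eisenstein's criterion, so $f$ is irreducible. At a singular point, $zf_z+wf_w=(r+ak)z^rg^a$ vanishes. This forces $h_x=h_y=0$, hence $x=y=0$. Conversely $f\in(x,y)^2$.

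Consider the ideal $\mathfrak q=(h_x,h_y):g^{a-1}$ of $S$, which is bigraded by the degrees in $(x,y)$ and in $(z,w)$. At each point of the line $\PP^1$ with coordinates $(z:w)$, the polynomial $g$ specializes to a nonzero linear form. By Lemma \ref{lem:lef}, the ideal $\mathfrak q$ is zero in $(x,y)$-degrees less than $\mu$. In degree $\mu$, multiplication by $g^{a-1}$ is a surjection of vector bundles
\[
\OO_{\PP^1}^{\,\mu+1}\longrightarrow\OO_{\PP^1}(k(a-1))^{\mu},
\]
whose kernel is therefore $\OO_{\PP^1}(-k(a-1)\mu)$. So there is a nonzero $\Phi\in\mathfrak q$ of bidegree $(\mu,k(a-1)\mu)$ such that
\begin{equation}\label{eq:Phi}
\mathfrak q\subset(\Phi)+(x,y)^{\mu+1}.
\end{equation}

For a derivation $\theta$, put $\Psi(\theta)=az\,\theta(g)+rg\,\theta(z)$. The map $\Psi$ is $S$-linear, raises degrees by $k+1$, and satisfies
\begin{equation}\label{eq:Psi}
z\,\theta(f)=z^rg^{a-1}\Psi(\theta)+z\,\theta(h).
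\end{equation}
As $z$ is a nonzerodivisor modulo $(h_x,h_y)$, we get $\Psi(D_0(f))\subset\mathfrak q$.

We claim that $\Psi(D_0(f))\not\subset(x,y)^{\mu+1}$. Write $\Phi g^{a-1}+Ph_x+Qh_y=0$, where $P$ and $Q$ have $(x,y)$-degree $b-1\geq1$. The two elements
\[
\Psi(\partial_z)=(ak+r)xz^k+ryw^k,\qquad\Psi(\partial_w)=ak\,yzw^{k-1}
\]
generate the ideal $(x,y)$ in $S[1/(zw)]$. Since $\Phi,P,Q\in(x,y)$, there are $C,D$ in this ring such that $\theta=P\partial_x+Q\partial_y+C\partial_z+D\partial_w$ has $\Psi(\theta)=z^{1-r}\Phi$. Then $\theta(f)=0$ by \eqref{eq:Psi}. Clearing denominators proves the claim.

Hence some minimal homogeneous generator $\theta$ of $D_0(f)$ has $\Psi(\theta)\notin(x,y)^{\mu+1}$. By \eqref{eq:Phi}, its degree is at least $k(a-1)\mu+\mu-k-1$. As $d\ge4k+4$, we conclude that
\[
\reg M(f)\ge\deg\theta+d-3\ge k(a-1)\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
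For $d$ large, set
\[
u=\bigl\lceil\sqrt{d/6}\,\bigr\rceil,\qquad v=\bigl\lceil\sqrt{u^2-d/6}\,\bigr\rceil,\qquad a=2(u-v),\qquad k+1=3(u+v).
\]
Then $v$ and $r=d-6(u^2-v^2)$ are nonnegative and $O(d^{1/4})$. We get $k(a-1)=d-5u+O(d^{1/4})$ and $d-1-a/2=d-u+O(d^{1/4})$. The product is $d^2-\sqrt6\,d^{3/2}+O(d^{5/4})$.
\end{proof}

\begin{ex}
For $d=100$, the form $f=(xz^9+yw^9)^{10}+h(x,y)$ has $\reg M(f)\ge7614$. In this degree the best value given by \eqref{eq:BDSS} is $3796$.
\end{ex}

\section{An upper bound for the regularity of $M(f)$ for surfaces in $\PP^3$}

The upper bound in Theorem \ref{thm:main} follows from the next statement, applied with $\rho=c_0\sqrt d$ and $c_0$ small.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ with the following property. If $d$ is sufficiently large, $1\le\rho\le\sqrt d$, and $f\in S_d$ is reduced with $\reg M(f)\ge d^2-\rho d$, then $d\le C\rho^2$.
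\end{thm}

We keep these hypotheses throughout the section. All implied constants are absolute.

The proof has three stages. First we find a line $L$ on which $F$ has a quotient of degree about $-d^2$ or less. Next we show that $f$ satisfies a differential equation of degree $O(\rho)$, to very high order along $L$. Finally this equation lets us rescale the normal coordinates so that $f$ becomes monic, and in the new coordinates quotients on $L$ are easy to bound.

We use the standard fact that an integral curve of degree $\gamma$ in $\PP^3$ is cut out by cones of degree at most $\gamma$, set-theoretically everywhere and scheme-theoretically outside a finite set.

\begin{prop}\label{prop:line}
There are a line $L\subset\Sigma$ and a surjection $\Lambda:F\to\OO_L(-s)$ with $s\ge d^2-O(\rho d)$. Moreover $\sigma=O(\rho d)$, and for every plane $H\supset L$ the splitting type $a_1\le a_2\le a_3$ of Lemma \ref{lem:surface} satisfies $a_1+a_2=O(\rho)$.
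\end{prop}

\begin{proof}
By Lemma \ref{lem:basic} and duality on $X$, there is a nonzero map $F\to\OO_X(-t)$ with $t\geq d^2-\rho d-O(d)$. Its image $E$ is pure of dimension one, say of multiplicity $\delta$. Since $H^0(E(t-1))=0$, we have $\chi(E(t-1))\le0$, and so
\begin{equation}\label{eq:E}
h^1(E(4e))\ge-\chi(E(4e))\ge\delta(t-1-4e).
\end{equation}
By Lemma \ref{lem:basic}, the map $H^1(F(4e))\to H^1(E(4e))$ is onto. Its source has dimension at most $\dim S_{5e}=O(d^3)$, so $\delta=O(d)$.

Let $\Gamma$ be an integral component of the support of $E$. Suppose that $\II_\Gamma E\ne0$. By purity, $qE\neq0$ for some form $q$ of degree at most $\deg\Gamma$ vanishing on $\Gamma$. Multiplying our map by $q$ lowers $t$ by at most $\deg\Gamma$, and lowers $\delta$ by at least $\deg\Gamma$. Repeating this step costs $O(d)$ in $t$ in total. We may thus assume that $E$ is an $\OO_\Gamma$-module, where $\Gamma$ is integral of degree $\gamma=O(d)$.

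For any surface $Y\supset\Gamma$, the surjection $H^1(F(4e))\to H^1(E(4e))$ factors through $H^1(F_Y(4e))$. So \eqref{eq:E} gives
\begin{equation}\label{eq:Y}
\gamma\,(d^2-O(\rho d))\le h^1(F_Y(4e)).
\end{equation}
Take $Y$ of minimal degree $j$; it is integral. We have $\binom{j+2}3\le h^0(\OO_\Gamma(j-1))\le(j-1)\gamma+1$, so either $j=1$ or $j^2+4j+6\le6\gamma$. If $\gamma\ge2$, it follows that $j\le2\gamma/3$ and $j=O(\sqrt d)$. Then \eqref{eq:Y} and Lemma \ref{lem:surface}(2) give $d^2\le\frac23d^2+O(d^{3/2})$, which is false. Hence $\Gamma$ is a line $L$.

Now $E$ is a vector bundle on $L$ with $H^0(E(t-1))=0$, and projecting to a summand gives $\Lambda$. Since $s>e$, the map $\Lambda$ kills the Koszul syzygies, so $L\subset\Sigma$. Finally, \eqref{eq:Y} with $Y=H$ and Lemma \ref{lem:surface}(1) give $\sigma+a_3(a_1+a_2)=O(\rho d)$, and $a_3\ge e/3$.
\end{proof}

From now on $I_L=(x,y)$, and $(R,\nn)$ is the local ring of $\PP^3$ at the generic point of $L$. Let $m\geq2$ be the multiplicity of $f$ along $L$. As $J_f\subset I_L^{m-1}$, we have $\binom m2\le\sigma$. Therefore
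\begin{equation}\label{eq:m}
m^2=O(\rho d),\qquad m=O(d^{3/4}).
\end{equation}

\begin{prop}\label{prop:form}
There are a $1$-form $B$ with homogeneous coefficients of degree $\varepsilon=O(\rho)$, and a nonconstant form $q$ of degree $O(\rho)$, such that
\[
\dd f\wedge B=q\,\eta\ne0 .
\]
Here the coefficients of $\eta$ have no common factor, have degree $b=d+O(\rho)$, and lie in $I_L^\beta$ with $\beta=d+O(\rho)$.
\end{prop}

\begin{proof}
\emph{Step 1: a subsheaf of rank two.}
Let $H$ be a general plane through $L$. Put $r=a_1+a_2=O(\rho)$ and $t=\lfloor e/2\rfloor$, so that $a_2<t<a_3$. The kernel $K$ of $F_H\to\OO_L(-s)$ contains $\II_LF_H\cong F_H(-1)$, with quotient supported on $L$. By \eqref{eq:h02},
\[
h^2(K(t))\le h^2(F_H(t-1))\le(e-t)^2/2.
\]
Together with \eqref{eq:chi}, this gives
\begin{align*}
h^0(F_H(t))&\ge\chi(K(t))-h^2(K(t))\\
&\ge2t^2-\tfrac12(e+t)^2+e^2-\tfrac12(e-t)^2-O(\rho d)=t^2-O(\rho d).
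\end{align*}
This exceeds $\binom{t+2}2$, so the sections of $F_H(t)\subset\OO_H(t)^4$ do not lie in a subsheaf of rank one. On a general line in $H$ they lie in $\OO(t-a_1)\oplus\OO(t-a_2)$. Hence they generate a subsheaf of rank two.

The planes $H$ are the fibers of $\mathrm{Bl}_L\PP^3\to\PP^1$. By generic base change for this map, these subsheaves come generically from a single saturated subsheaf $G\subset F$ of rank two. On a general line $\ell$ meeting $L$, the image of $G$ in $F_\ell$ has saturation $\OO(-a_1)\oplus\OO(-a_2)$.

Let $b=-c_1(G)$. The Pl\"ucker coordinates of $G\subset\OO^4$ are six forms of degree $b$. They have no common factor, because $\OO^4/G$ is torsion-free. On $\ell$ they have no common zero outside $L$, and they are proportional to six binary forms of degree $r$. So they vanish to order at least $\beta=b-r$ along $L$.

\smallskip
\emph{Step 2: $b\le e+O(\rho)$.}
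Blow up a general plane $\Pi$ at $\Pi\cap L$. Let $h$, $\ell$ and $Z=h-\ell$ be the classes of a line, of a fiber and of the exceptional curve. The pullback $\widetilde F$ of $F$ is a vector bundle with $c_1=-eh$ and $c_2=e^2-\sigma$. The saturation $\widetilde G$ of the image of $G$ is a vector bundle with $c_1=-rh-(b-r)\ell$. As $\widetilde F/\widetilde G$ is torsion-free of rank one,
\[
e^2-\sigma\ge c_2(\widetilde G)+r(e-r)+(b-r)(e-2r).
\]
Since $\widetilde G\subset\OO^4$, some coordinate projection $\widetilde G\to\OO$ is nonzero. Its image has finite colength in $\OO(-\Delta)$ and its kernel is $\OO(-\Delta')$, with $\Delta$ and $\Delta'$ effective. Effective classes are nonnegative combinations of $Z$ and $\ell$, and here the two coefficients of $Z$ add up to $r$. Hence $c_2(\widetilde G)\ge\Delta\cdot\Delta'\ge-r^2$, and $b\le e+O(\rho)$ follows.

\smallskip
\emph{Step 3: the form $B$.}
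The quotient $F/G$ gives a nonzero map $\psi:F\to\OO(b-e)$ with kernel $G$. The obstruction to extending a map $F\to\OO(i)$ to $\OO^4$ lies in $\Ext^2_S(M(f),S)_{i-e}$. For $i\le e/2$, local duality identifies this space with the dual of $H^2(\JJ(e-i-4))$.

Let $\delta(v)$ be the first difference of the Hilbert function of the finite scheme $\Sigma\cap\Pi$, which has length $\sigma$. The restriction sequences give
\begin{equation}\label{eq:H2}
h^2(\JJ(t))\le\sum_{u>t}h^1(\II_{\Sigma\cap\Pi}(u))=\sum_{u>t}\sum_{v>u}\delta(v)
\end{equation}
for every $t$. Now $\delta$ is the Hilbert function of a polynomial ring in two variables modulo an ideal containing two coprime forms of degree $e$. So $\delta(v)=v+1$ below the initial degree, which is $O(\sqrt\sigma)$, and $\delta$ does not increase afterwards. From degree $e$ on it decreases strictly until it vanishes. Indeed, multiplying a proper subspace of binary forms without common factor by all linear forms raises its dimension by at least two.

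It follows that $\delta(v)=O(\sigma/d)=O(\rho)$ for $v\ge e/3$, and that $\delta$ vanishes beyond degree $e+O(\rho)$. By \eqref{eq:H2} and Step 2, for $j\le e/4$ the obstructions of the maps $q_0\psi$ with $q_0\in S_j$ lie in a space of dimension $O(\rho(j+\rho)^2)$. Since $\dim S_j\ge j^3/6$, there is a nonzero $q_0$ of positive degree $j=O(\rho)$ such that $q_0\psi$ extends to a map $B:\OO^4\to\OO(\varepsilon)$, where $\varepsilon=j+b-e$.

As $B\ne0$, we have $\varepsilon\ge0$. So $\varepsilon=O(\rho)$, and both $b$ and $\beta$ are $d+O(\rho)$. View $B$ as a $1$-form. It kills $G$ but not $F$, so generically $G=\ker\dd f\cap\ker B$. Up to order and sign, the coefficients of $\dd f\wedge B$ are therefore the Pl\"ucker coordinates of $G$ multiplied by a nonzero form $q$ of degree $e+\varepsilon-b=j$.
\end{proof}

We draw two consequences from Proposition \ref{prop:form}.

\begin{lem}\label{lem:u}
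There are a form $u\notin I_L$ and an integer $N\geq 0$ such that $uI_L^N\subset J_f$, with $\deg u$ and $N$ both $O(\rho d)$.
\end{lem}

\begin{proof}
Let $p_1,p_2\in I_L^k$, $k\ge0$, be coprime nonconstant forms, and put $\Delta=\deg p_1\deg p_2-k^2$. We claim that $u_0I_L^{2k+\Delta}\subset(p_1,p_2)$ for some form $u_0\notin I_L$ of degree at most $\Delta$.

The ring $R/((p_1,p_2)+\nn^{2k})$ has length at least $\binom{2k+1}2-2\binom{k+1}2=k^2$. By B\'ezout's theorem, the image of $\nn^{2k}$ in $R/(p_1,p_2)$ has length at most $\Delta$. Hence $\nn^{2k+\Delta}\subset(p_1,p_2)R$. Also, the components of $V(p_1,p_2)$ other than $L$ have total degree at most $\Delta$, counted with multiplicities. For each of them choose a cone over it that does not contain $L$, and let $u_0$ be the product of these cones, taken with the same multiplicities. Since $(p_1,p_2)$ is unmixed, the claim follows.

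Apply the claim to two general linear combinations $p_1,p_2$ of the coefficients of $\eta$, with $k=\beta$. Apply it also to $q$ and a general linear combination $p$ of the partials of $f$, with $k=0$. In both cases $\Delta=O(\rho d)$. Since $qp_1$, $qp_2$ and $p$ lie in $J_f$, we have $(p_1,p_2)(q,p)\subset J_f$, and the lemma follows.
\end{proof}

So far we have only used that $J_f$ has height at least two and four generators of degree $e$. The next lemma uses that these generators are partial derivatives.

\begin{lem}\label{lem:monic}
Choose the generators $x,y$ of $I_L$ generally, and let $\alpha(z,w)\ne0$ be the coefficient of $y^m$ in $f$. There is a nonzero form $\varphi(z,w)$ of degree $\kappa$, with $1\le\kappa=O(\rho)$, such that
\[
f(\varphi^2x',\varphi y',z,w)=\alpha\varphi^m\,f'(x',y',z,w),
\]
where $f'\in(x',y')^m$ is a polynomial in which $y'^m$ has coefficient $1$.
\end{lem}

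\begin{proof}
Let $A$ be the contraction of $B$ with the Euler field. Evaluating $\dd f\wedge B$ on the Euler field and on any polynomial vector field $D$ gives
\begin{equation}\label{eq:ode}
d\cdot f\,B(D)-A\,D(f)\in I_L^\beta .
\end{equation}
Since $m+\varepsilon<\beta$, we have $A\ne0$. Let $k\le\varepsilon+1$ be the order of $A$ along $L$. Substitute $x=\lambda y$ and write
\[
f=\alpha y^mU,\quad U=\sum_{i\ge0}U_i,\qquad A=y^k\bar A,\quad\bar A=\sum_{i\geq0}A_i,
\]
where subscripts denote the degree in $(\lambda,y)$. Then $U_0=1$, and $A_0\in\C[z,w]$ is nonzero by the choice of $x,y$. The coefficients of the $A_i$ and of the $\alpha U_i$ lie in $\C[z,w]$.

Take $D=2x\partial_x+y\partial_y$, which acts as $\lambda\partial_\lambda+y\partial_y$ in the new variables. As $y$ does not divide $U$, relation \eqref{eq:ode} shows that $d\cdot B(D)-mA=y^kQ$ for some $Q\in\C[z,w][\lambda,y]$, and that
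\[
\bar A\,D(U)\equiv QU\pmod{y^{\beta-m-k}}.
\]
Here $\beta-m-k>d/2$ by \eqref{eq:m}. Comparing terms of equal degree gives $Q_0=0$ and
\[
iA_0U_i=\sum_{j=1}^i\bigl(Q_j-(i-j)A_j\bigr)U_{i-j}\qquad\text{for }1\le i\le d/2.
\]
By induction, $A_0^iU_i$ has polynomial coefficients for $i\le d/2$.

Now take $D=\partial_z$ or $D=\partial_w$. In the same way $y^k$ divides $B(D)$, and the constant terms show that $\alpha$ divides $A_0D(\alpha)$. So every linear factor of $\alpha$ divides $A_0$. As $\deg\alpha=d-m>0$, the form $A_0$ is nonconstant and $\alpha$ divides $A_0^d$. Hence $A_0^{2i}U_i$ has polynomial coefficients for $i\geq d/2$ too.

Put $\varphi=A_0^2$. The substitution in the statement multiplies both $\lambda$ and $y$ by $\varphi$, so it multiplies $U_i$ by $\varphi^i$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $V$ be the total space of $\OO_L(1-2\kappa)\oplus\OO_L(1-\kappa)$, and identify $L$ with the zero section. Twists on $V$ are pulled back from $L$, and $x',y'$ denote the tautological sections of $\OO_V(1-2\kappa)$ and $\OO_V(1-\kappa)$. The formulas $x=\varphi^2x'$, $y=\varphi y'$ define a morphism $V\to\PP^3$. It is the identity on $L$, and it is an open immersion where $\varphi\neq0$. In particular $R$ is also the local ring of $V$ along $L$.

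On $V$ we have $f_y=\alpha\varphi^{m-1}P$, where $P=\partial f'/\partial y'$. Put $v=\deg(\alpha\varphi^{m-1})\le d+\kappa m$, and define $F'$ and $M'$ by the exact sequence
\[
0\to F'\to\OO_V^3\oplus\OO_V(v)\xrightarrow{(f_x,f_z,f_w,P)}\OO_V(e)\to M'\to0 .
\]
Multiplying the first three components by $\alpha\varphi^{m-1}$ turns a section of $F'$ into a syzygy of the partials of $f$. Up to the twist by $v$, this identifies the stalks $F'_R$ and $F_R$ at the generic point of $L$.

\smallskip
\emph{Step 1: there is a surjection $F'\to\OO_L(-s')$ with $s'\ge s-O(\rho^2d)$.}
First we observe that $\Lambda$ vanishes on $F_R\cap\nn^mR^4$. Indeed, $F_R$ is free of rank three, and an element $\theta$ with $\Lambda(\theta)\ne0$ is part of a basis. By the Hilbert-Burch theorem \cite[Theorem 20.15]{Eis}, the maximal minors of the matrix of this basis generate $J_fR$. As $J_fR\not\subset\nn^m$, we get $\theta\notin\nn^mR^4$.

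Let $u,N$ be as in Lemma \ref{lem:u}, and put $\nu=N+m$. Fix $p\in L$ and trivialize the twists near $p$. Let $\theta\in F_R$ be the syzygy obtained from a germ of $F'$ at $p$. Its entries lie in $\OO_{V,p}$. Truncate them modulo $(x',y')^\nu$ and multiply by $\varphi^{2\nu}$. This gives a vector $\theta_0$ with entries in $\OO_{\PP^3,p}$ such that $\theta_0\equiv\varphi^{2\nu}\theta$ modulo $\nn^\nu$. Therefore
\[
\theta_0(f)\in\nn^\nu\cap\OO_{\PP^3,p}=I_L^\nu\OO_{\PP^3,p}.
\]
By Lemma \ref{lem:u}, $u\theta_0(f)=\theta_1(f)$ for some $\theta_1$ with entries in $I_L^m\OO_{\PP^3,p}$. So $u\theta_0-\theta_1$ is a germ of $F$ at $p$, and it is congruent to $u\varphi^{2\nu}\theta$ modulo $\nn^m$. By the observation above,
\[
u|_L\,\varphi^{2\nu}\Lambda(\theta)=\Lambda(u\theta_0-\theta_1),
\]
which is regular at $p$. Thus $u|_L\varphi^{2\nu}\Lambda$ defines a nonzero map
\[
F'\to\OO_L(-s+v+\deg u+2\kappa\nu).
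\]
Since $v+\deg u+2\kappa\nu=O(\rho^2d)$, its image is as required.

\smallskip
\emph{Step 2: $s'\le2\kappa\sigma+m(d+\kappa m)+1$.}
Let $H'\subset V$ be the surface $x'=0$. On $H'$, the sections $f_x,f_z,f_w$ are divisible by $y'^{m-1}$, and $P=y'^{m-1}(m+y'(\cdots))$. After replacing $V$ by a neighborhood of $L$, we may assume that the last factor is invertible on $H'$. Then
\[
M'\otimes\OO_{H'}=\OO_{H'}(e)/(y'^{m-1}),
\]
and the kernel of $\OO_{H'}^3\oplus\OO_{H'}(v)\to\OO_{H'}(e)$ is isomorphic to $\OO_{H'}^3$. Restricting the sequence that defines $F'$, we obtain
\[
0\to F'_{H'}\to\OO_{H'}^3\to T\to0,\qquad T=\ker\bigl(x':M'(2\kappa-1)\to M'\bigr).
\]
The sheaf $T$ is supported on $L$.

Let $T'$ be the quotient of $\OO_{H'}^3$ by the kernel of $F'_{H'}\to\OO_L(-s')$. It is an extension of $T$ by $\OO_L(-s')$, so it is a quotient of $(\OO_{H'}/(y'^j))^3$ for some $j$. The latter sheaf is filtered by line bundles $\OO_L(i(\kappa-1))$ with $i\geq0$. Hence $H^1(T')=0$, and
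\[
0\le\chi(T')=\chi(T)+1-s'.
\]

To bound $\chi(T)$, let $M_0\subset M'$ be the subsheaf of sections supported on $L$. Its length at the generic point of $L$ is that of $R/J_fR$, which is at most $\sigma$. Multiplication by $x'$ is injective on $M'/M_0$, because its kernel is supported on $L$. By the snake lemma, $T$ is the kernel of $x':M_0(2\kappa-1)\to M_0$, and the cokernel of this map embeds in $M'\otimes\OO_{H'}$. Therefore
\[
\chi(T)\le(2\kappa-1)\sigma+h^0\bigl(\OO_{H'}(e)/(y'^{m-1})\bigr)\le2\kappa\sigma+m(d+\kappa m),
\]
which proves Step 2.

\smallskip
We have $\kappa=O(\rho)$, $\sigma=O(\rho d)$ and $s\ge d^2-O(\rho d)$. The two steps and \eqref{eq:m} now give $d^2=O(\rho^2d)+O(d^{7/4})$. For $d$ large this means $d=O(\rho^2)$.
\end{proof}

\section{Regularity of $M(f)$ for hypersurfaces of higher dimension}

We return to $S=\C[x_0,\ldots,x_n]$ and prove Theorem \ref{thm:higher}. For the first part we realize the syzygies of certain binomial ideals as Jacobian syzygies, without adding variables.

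\begin{lem}\label{lem:toric}
Let $b_i=x^{u_i}-\lambda_ix^{v_i}$, $1\le i\le r$, be homogeneous binomials, with $r\geq3$, $\lambda_i\in\C^*$, and $x^{u_i}$ coprime to $x^{v_i}$. Assume that the vectors $m_i=u_i-v_i$ satisfy a unique linear relation $\sum\gamma_im_i=0$ up to scaling, and that all $\gamma_i\ne0$. Then $f=x_0\cdots x_nb_1\cdots b_r$ is reduced, and up to free summands $D_0(f)(1)$ is isomorphic to the syzygy module of $b_1,\ldots,b_r$.
\end{lem}

\begin{proof}
Each $b_i$ defines a reduced union of cosets in the torus, and no two of the $m_i$ are proportional. So $f$ is reduced. The module of derivations $\theta$ with $\theta(f)\in(f)$ is the direct sum of $D_0(f)$ and the multiples of the Euler field. It consists of the $\theta=\sum\theta_jx_j\partial_j$ such that $b_i$ divides $\theta(b_i)$ for all $i$. Put $w_i=\sum_jm_{ij}\theta_j$. Since $\theta(b_i)\equiv w_ix^{u_i}$ modulo $b_i$, the condition is that $w_i=q_ib_i$ for some $q_i$. The map $(\theta_j)\mapsto(w_i)$ is a split surjection onto the free module defined by $\sum\gamma_iw_i=0$. So our module is the direct sum of a free module and $\{(q_i)\mid\sum\gamma_iq_ib_i=0\}$.
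\end{proof}

The ideal below is obtained by linkage from a curve with a highly secant line, following the method of Chardin and D'Cruz \cite{CD} and Chardin and Fall \cite{CF}.

\begin{proof}[Proof of Theorem \ref{thm:higher}(1)]
Put $c=n-1$ and name the variables $x_0,\ldots,x_{c-1},z,w$. Set
\begin{gather*}
b_i=x_i^\delta-x_{i+1}x_0^{\delta-1}\quad(1\le i\le c-2),\qquad b_{c-1}=x_{c-1}^\delta-x_0^\delta,\\
b_c=x_1w^\delta-x_0z^\delta,\qquad
b_{c+1}=x_1^2(x_1\cdots x_{c-1})^{\delta-1}w^\delta-2x_0^{(c-1)(\delta-1)+2}z^\delta .
\end{gather*}
The vectors $m_1,\ldots,m_c$ are independent and their sum is $m_{c+1}$. So Lemma \ref{lem:toric} applies, and the resulting form $f$ has degree $2c\delta+6=d$.

The complete intersection $\mathfrak a=(b_1,\ldots,b_c)$ is supported on the line $L=V(x_0,\ldots,x_{c-1})$ and on the $\delta^c$ lines
\[
\Gamma_\tau:\quad z=\tau w,\quad x_i=\tau^{\delta^i}x_0\quad(1\le i<c),\qquad\text{where }\tau^{\delta^c}=1.
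\]
It is generically reduced along each $\Gamma_\tau$, and $b_{c+1}$ vanishes on no $\Gamma_\tau$. Over $\C(z,w)$, the generators of $\mathfrak a$ form a regular sequence of degrees $\delta,\ldots,\delta,1$ in $x_0,\ldots,x_{c-1}$. They thus generate all forms of degree greater than $(c-1)(\delta-1)$ in these variables. So $b_{c+1}$ lies in the primary component of $\mathfrak a$ along $L$, and $\mathfrak a:b_{c+1}$ is the ideal of $\Gamma=\bigcup\Gamma_\tau$. Put $I=\mathfrak a+(b_{c+1})$. As $S/\mathfrak a$ has depth two,
\[
H^0_\mm(S/I)\cong H^1_\mm(S/I_\Gamma)(-\deg b_{c+1}).
\]

The lines with $\tau^\delta=1$ form a connected component of $\Gamma$. Let $t=\delta^c-2$, and consider the section of $\OO_\Gamma(t)$ that equals $w^{t-\delta+1}(z^\delta-w^\delta)/(z-w)$ on this component and zero elsewhere. It is nonzero at exactly one of the $t+2$ points of $\Gamma\cap L$, so it does not come from $S_t$. Hence $H^0_\mm(S/I)$ is nonzero in a degree at least $\delta^c$, and $\Tor_{n+1}^S(S/I,\C)$ is nonzero in a degree at least $\delta^c+n+1$. By Lemma \ref{lem:toric}, $\Tor^S_{n+1}(M(f),\C)\cong\Tor_{n+1}^S(S/I,\C)(-d)$. The bound follows.
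\end{proof}

The second part combines auxiliary linear variables with a known reduction to three generators; see \cite[Proposition 7.1]{CCMPV} and \cite[Proposition 2.1]{McC}.

\begin{proof}[Proof of Theorem \ref{thm:higher}(2)]
Let $I=(g_1,\ldots,g_r)$ and $e=d-1$. With six new variables $t,y,z,v_1,v_2,v_3$, put
\[
g_i'=t^{\,d-r-\deg g_i}g_i,\qquad g=\sum_{i=1}^rg_i'y^{i-1}z^{r-i},\qquad f=v_1y^e+v_2z^e+v_3g .
\]
The form $f$ is linear in the $v_i$ with coprime coefficients, so it is irreducible. Take the part of degree zero in the $v_i$ of the minimal resolution of $M(f)$. It resolves $N=S[t,y,z]/(y^e,z^e,g)$, so $\reg M(f)\ge\reg N$.

The module $N$ is finite over $S[t]$, and by local cohomology its regularity can be computed over $S[t]$. Its part of degree $2e-2$ in $y,z$ is a direct summand, isomorphic to $N'(2-2e)$ with $N'=S[t]/(g_1',\ldots,g_r')$. So $\reg N\ge\reg N'$. Finally, setting $t=1$ in the minimal bigraded resolution of $N'$ gives a graded free resolution of $S/I$ whose shifts are no larger. So $\reg N'\ge\reg S/I$.
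\end{proof}

\begin{cor}
There is an absolute constant $C$ such that, for $n$ large and $d$ large with respect to $n$,
\[
d^{\,2^{n/10-C}}\le R_n(d)\le(2d)^{2^{n-1}}.
\]
\end{cor}

\begin{proof}
The upper bound is the general one recalled in \S1. For $j\geq1$ and $\delta\ge2$, Bayer and Stillman \cite{BS}, building on Mayr and Meyer \cite{MM}, construct a homogeneous ideal in $10j+O(1)$ variables with $O(j)$ generators of degree at most $\delta+2$ and a minimal first syzygy of degree at least $\delta^{2^{j-1}}$. Apply Theorem \ref{thm:higher}(2) to this ideal with $\delta=\lfloor d/2\rfloor$, and take a cone to reach $\PP^n$.
\end{proof}

\noindent{\bf Closing Remarks and Questions}:
Theorem \ref{thm:main} gives the order of $d^2-R_3(d)$, but our proof does not determine the constant. Does $(d^2-R_3(d))/d^{3/2}$ converge, and is the limit $\sqrt6$? For $n\ge4$ we do not determine the exponent of $d$ in $R_n(d)$. It would be interesting to know whether it always equals the exponent for arbitrary ideals in $n+1$ variables.

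\end{document}
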